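\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Classifying real polynomial families of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-dimensional space of real polynomials of degree at most $n$ is generic if its Wronskian has no multiple real zeros. Borcea and Shapiro classified the connected components of the set of generic spaces for $m=2$ and raised the same question for larger $m$. We answer it for all $m$ and $n$. The components correspond to marked standard Young tableaux of rectangular shape, up to four moves involving at most four entries each. For pencils we also list the components explicitly, count them, and determine which are contractible.
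\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V$ be the space of real polynomials of degree at most $n$ in $z$, and let $1\le m\le n$. A \emph{family} is an $m$-dimensional subspace $L\subset V$; for $m=2$ it is a \emph{pencil}. Families form the Grassmannian $G=G_{m,n+1}$, of dimension $N=m(n+1-m)$. The Wronskian $W=W(L)$ of a basis of $L$ is defined up to a constant factor. It has $N$ zeros on $\mathbb{CP}^1$, a drop in degree being counted as a zero at the real point $\infty$.

\begin{definition}
A family is \emph{generic} if its Wronskian has no multiple zeros on $\RP$. The set of generic families is denoted by $\wt G_{m,n+1}$. Its complement is the \emph{Grassmann discriminant}.
\end{definition}

\begin{problem}\label{pb}
Describe the connected components of $\wt G_{m,n+1}$.
\end{problem}

For $m=2$, Borcea and Shapiro \cite[Theorem 1]{BS} identified the components with classes of boundary-weighted gardens under Morse perestroikas, and they reported the number of classes for $n\le6$. A garden is the preimage of $\RP$ under a rational function. They pointed out in \cite[\S5]{BS} that the other Grassmannians call for a substitute for this notion.

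For general $m$ the answer is known when all zeros of $W$ are real. By the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}, proved for pencils in \cite{EG}, the Wronski map is then a covering. Purbhoo \cite{Pu} and Speyer \cite{Sp} described this covering by tableaux, and Levinson \cite{Le} extended the description to Schubert curves. With nonreal zeros the map is no longer a covering. Levinson and Purbhoo \cite{LP} computed its degree, for a suitable orientation, on the generic families of a Schubert cell with a given number of real zeros. Their computation does not determine the components.

Our main result solves Problem~\ref{pb} in every Grassmannian. Let $\Pi$ be the rectangular diagram with $m$ rows and $n+1-m$ columns. A \emph{marked tableau} is a standard Young tableau whose entries are divided into \emph{blocks}. Each block is a \emph{single} $\{i\}$ or a \emph{pair} $\{i,i+1\}$, and carries a sign. In \S2 we define four moves on marked tableaux, each involving at most two consecutive blocks.

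\begin{theorem}\label{t1}
For all $m$ and $n$, the connected components of $\wt G_{m,n+1}$ are in bijection with the marked tableaux of shape $\Pi$ modulo the moves {\rm(E), (S), (P), (D)} of Definition~\ref{moves}. The number of singles equals the number of real zeros of the Wronskian.
\end{theorem}

\begin{corollary}\label{c1}
Within each component of $\wt G_{m,n+1}$, the positions of the real zeros of the Wronskian can be prescribed arbitrarily.
\end{corollary}

For pencils we can dispense with equivalence relations altogether. A generic pencil with basis $P,Q$ has two evident invariants. One is the number $2k$ of real zeros of $W$. The other is the unordered pair $\{p,q\}$, $p+q=n$, of the numbers of zeros of $P+iQ$ in the two half-planes.

A \emph{weighted tree} is a plane tree with at least one edge and with positive integer weights at its vertices, taken up to orientation-preserving homeomorphisms. It is \emph{rigid} if all vertices other than leaves have weight $1$, and \emph{flexible} otherwise.

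\begin{theorem}\label{t2}
Let $n\ge2$. The space $\wt G_{2,n+1}$ has exactly the following components:
\begin{itemize}
\item[(a)] one with $k=0$ for each $\{p,q\}$ with $p\ne q$;
\item[(b)] one for each rigid tree of total weight $n$, where $k$ is the number of edges;
\item[(c)] one more for each $k$ and $\{p,q\}$ with $2\le k\le n-2$ and $p,q\ge2$.
\end{itemize}
Their number is $c_n=\lceil n/2\rceil+(n-3)(\lfloor n/2\rfloor-1)+[x^n]A(x)$, where
\begin{gather*}
A(x)=\frac{x^2\tau(x)}{1-x}+\frac{\tau(x^2)-\tau(x)^2}{2}
+x\sum_{j\ge1}\frac{\phi(j)}{j}\log\frac1{1-\tau(x^j)},\\
\tau(x)=\frac{1-u-\sqrt{1-6u+u^2}}{2(1-x)},\qquad u=x(1-x),
\end{gather*}
and $\phi$ is Euler's function. In particular $c_n^{1/n}\to 2/\bigl(1-\sqrt{8\sqrt2-11}\bigr)=4.546\ldots$
\end{theorem}

For $n=2,\dots,9$ this gives $2,4,8,14,29,63,160,463$. The value reported in \cite{BS} for $n=6$ is $28$, which is the number of components up to reflection; see \S4.

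In \S2 we define the moves and collect known facts. Theorem~\ref{t1} is proved in \S3 and Theorem~\ref{t2} in \S4. In \S5 we answer the question of \cite{BS} on contractibility and state what remains open.

\section{Preliminaries on tableaux and broken families}

Tableaux are standard and may have skew shape. Two boxes are \emph{adjacent} if they share a side. The operation $t_i$ exchanges the entries $i$ and $i+1$ if their boxes are not adjacent, and does nothing otherwise.

Two tableaux of the same shape are \emph{dual equivalent} if their shapes remain equal under every sequence of jeu de taquin slides. Rectification maps a dual equivalence class bijectively onto the set of tableaux of one straight shape, its \emph{rectification shape} \cite{Ha}.

\begin{definition}\label{moves}
The moves on marked tableaux are the following.
\begin{itemize}
\item[(E)] Reverse the sign of the first or the last block. This move is used only for the shape $\Pi$.
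\item[(S)] Let two consecutive blocks of opposite signs change places, keeping their sizes and signs. If they start at $i$ and have sizes $(1,1)$, $(1,2)$, $(2,1)$ or $(2,2)$, apply to the tableau, from left to right, the respective sequence
\[
(t_i),\qquad(t_i,t_{i+1}),\qquad(t_{i+1},t_i),\qquad(t_{i+1},t_i,t_{i+2},t_{i+1}).
\]
\item[(P)] Choose a pair. If its boxes are adjacent, reverse its sign. Otherwise exchange its two entries.
\item[(D)] Choose two consecutive blocks of the same sign, and let $\ka$ be the rectification shape of the subtableau they form. If $\ka\neq(2,2)$, this subtableau may be replaced by any dual equivalent one. If $\ka$ is a row or a column, the sizes of the two blocks may be interchanged, the tableau being kept.
\end{itemize}
\end{definition}

For the $2\times2$ square there is one class without pairs, one with one pair, and two with two pairs. These are the four components of $\wt G_{2,4}$.

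Let $e_1<\dots<e_m$ be the orders of vanishing at $x$ of the nonzero elements of $L$. The \emph{type} of $L$ at $x$ is the diagram $\nu\subset\Pi$ with row lengths $e_a-a+1$. The Wronskian vanishes at $x$ to order $|\nu|$. The families of type $\nu$ at $x$ form a Schubert cell $X_\nu(x)$ of codimension $|\nu|$. Write $\la^\vee$ for the rotated complement of $\la$ in $\Pi$, and put
\[
X^\la=X_{\la^\vee}(\infty),\qquad R(\mu,\la)=X_\mu(0)\cap X^\la .
\]
For $\mu\subset\la$ this is a transversal intersection of dimension $|\la/\mu|$. The group $\R_+$ acts by $(\rho\cdot P)(z)=P(z/\rho)$, which multiplies the zeros of $W$ by $\rho$. For $\mu\subsetneq\la$ put $M(\mu,\la)=R(\mu,\la)/\R_+$.

This action is a Morse--Smale gradient flow. Its fixed points are the spaces spanned by monomials, and its stable and unstable manifolds are the cells at $0$ and $\infty$. We use two of the usual compactifications by broken flow lines (cf.~\cite{We}). They are real forms of the limit linear series of \cite{EH,Sp}.

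The first is $\wh M(\mu,\la)$. Its points are the \emph{broken families}: a chain $\mu=\ka_0\subsetneq\dots\subsetneq\ka_l=\la$ together with a \emph{piece} in each $M(\ka_{i-1},\ka_i)$. A completely broken family, in which every step is one box, amounts to a tableau of shape $\la/\mu$ with a sign for each zero.

The second is $\wh G$. Its interior consists of the triples $(L',L'',\rho)$ with $L''=\rho\cdot L'$ and $0<\rho<1$. Over $\rho=0$ one adds the strata
\[
X^{\ka_0}\times M(\ka_0,\ka_1)\times\dots\times M(\ka_{l-1},\ka_l)\times X_{\ka_l}(0),\qquad l\ge0,
\]
whose first and last coordinates are $L'$ and $L''$. The map $\rho:\wh G\to[0,1)$ is proper.

Both spaces are smooth manifolds with corners. Indeed, the affine chart at a fixed point is $X^\ka\times X_\ka(0)$, with linear coordinates $u_i,v_j$ of integer weights $a_i>0$, $-b_j<0$. The relation $L_2=\epsilon\cdot L_1$ reads
\[
u_i(L_2)=\epsilon^{a_i}u_i(L_1),\qquad v_j(L_1)=\epsilon^{b_j}v_j(L_2).
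\]
At $\epsilon=0$ it says that $L_1\in X^\ka$ and $L_2\in X_\ka(0)$. Impose these equations at every break, representing orbits by points of local slices. Since the cells at $0$ and $\infty$ are transversal, the implicit function theorem shows that the pieces and the parameters $\epsilon\ge0$ are local coordinates. On $\wh G$ the maps $L',L''$ are smooth, and $\rho$ is the product of the parameters $\epsilon$.

We need the following known results. Part (a) is from \cite{MTV}; for the rest see \cite[\S\S3--6]{Pu} and \cite{Sp}.

\begin{proposition}\label{known}
{\rm(a)} A complex family whose Wronskian has only real zeros is real, and the Schubert cells at these zeros meet transversally there. Hence it follows uniquely, with constant types, any motion of its distinct zeros along $\RP$ without collisions.

{\rm(b)} Let $x_1,\dots,x_e$ be real, $0<|x_1|<\dots<|x_e|$, $e=|\la/\mu|$. Sending all $x_i/x_{i+1}$ to $0$ gives a bijection between the families in $R(\mu,\la)$ with these zeros and the tableaux $T$ of shape $\la/\mu$. Denote these families by $L_T$.

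{\rm(c)} When the absolute values of zeros $x_i,x_{i+1}$ of opposite signs pass each other, $T$ changes to $t_iT$. For the shape $\Pi$, it does not change when $x_1$ crosses $0$ or $x_N$ crosses $\infty$.

{\rm(d)} Let groups of consecutive zeros of the same sign collide. At each collision point, the type of $\lim L_T$ is the rectification shape of the corresponding subtableau. Two limits agree if and only if these subtableaux are dual equivalent and the tableaux agree elsewhere. Every family in $R(\mu,\la)$ with the limiting zeros is such a limit.
\end{proposition}

A marked tableau thus defines a connected set of families, its \emph{cell}. Assign to the blocks real numbers with the given signs and increasing absolute values, and take the limit of $L_T$ in which every pair has become a double zero. Dual equivalence is trivial on two boxes, so different marked tableaux have disjoint cells.

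\section{Proofs}

The plan is to push the nonreal zeros onto $\RP$, one conjugate pair at a time. Proposition~\ref{vanish} will show that this is always possible, and that a path can be arranged to have at most one pair off $\RP$. Lemmas~\ref{corners} and~\ref{discs} describe what that last pair can do.

We begin with an auxiliary transversality statement. For finite intersections it is contained in \cite{MTV}; for curves compare \cite{Le}.

\begin{lemma}\label{trans}
If $x_1,\dots,x_r\in\RP$ are distinct, the cells $X_{\nu_i}(x_i)$ meet transversally at every real point $L$ of their intersection.
\end{lemma}

\begin{proof}
We may assume that all $x_i$ are finite. A covector at $L$ is a linear map $\xi:V\to L$ vanishing on $L$. The cell at $x_i$ is an orbit of the group preserving the order of vanishing at $x_i$. So $\xi$ is conormal to it exactly when $\xi$ strictly raises this order.

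Suppose that $\sum\xi_i=0$, with $\xi_i$ real and conormal at $x_i$. Write the elements of $V$ in a variable $w$, and consider the $L$-valued rational function
\[
\beta(z)=\sum_{i}\sum_{j=0}^n\frac{\xi_i\bigl((w-x_i)^j\bigr)}{(z-x_i)^{j+1}}.
\]
For $P\in V$ the residue of $P(z)\beta(z)$ at $x_i$ is $\xi_i(P)$. These residues add up to zero, so $\beta=O(z^{-n-2})$ at infinity. The endomorphism $\Phi(z):P\mapsto P(z)\beta(z)$ of $L\otimes\C$ therefore has no residues and is $O(z^{-2})$. Let $\Psi$ be a real rational primitive of $\Phi$; it is regular at $\infty$. Put
\[
\varphi(z)=\tr\bigl((\operatorname{Im}\Psi(z))^2\bigr)=-\tfrac14\tr\bigl((\Psi(z)-\Psi(\bar z))^2\bigr).
\]
Let $\beta(z,w)$ be the value of the polynomial $\beta(z)$ at $w$. Since $\Phi$ has rank at most one,
\[
\Delta\varphi=2\tr\bigl(\Phi(z)\Phi(\bar z)\bigr)=2\,|\beta(z,\bar z)|^2\ge0 .
\]
Near $x_i$ put $\zeta=z-x_i$ and take a real basis $P_a$ of $L$ with orders $e_a$. As $\xi_i$ raises orders, the $a$-th coordinate of $\beta$ is $O(\zeta^{-e_a})$. Thus $\Phi_{ab}=O(\zeta^{e_b-e_a})$, and $\Psi_{ab}$ is a real constant plus $O(\zeta^{e_b-e_a+1})$. Hence $\varphi=O(|\zeta|^2)$.

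So $\varphi$ extends to a subharmonic function on the sphere and is constant. Then $\beta(z,\bar z)\equiv0$, whence $\beta\equiv0$ and all $\xi_i$ vanish.
\end{proof}

We record two consequences. They remain valid in the presence of Schubert conditions at other real points, and for broken families.

First, having real zeros of multiplicities $m_1,m_2,\dots$ at unspecified places is a condition of codimension $\sum(m_i-1)$.

Second, if $|\nu|=1$ or $2$, the cell $X_\nu(x)$ is locally defined by $W(x)=0$ or by $W(x)=W'(x)=0$. Up to constant factors, these functions are coordinates in the affine chart of the cell. Hence \emph{the simple real zeros, together with the coefficients of the quadratic factors of $W$ at the double real zeros, are part of a local coordinate system.}

\begin{lemma}\label{isotopy}
Let $B$ be a manifold, and let $y_i',y_j''$ be finitely many points of $\RP$ depending smoothly on $(\rho,b)\in[0,1)\times B$. Assume that the $y_i'$ are distinct and finite, that the $y_j''$ are distinct and nonzero, and that $\rho y_i'\ne y_j''$. Then $\wh G\times B$ has a strong deformation retraction onto $\{\rho=0\}$ that preserves the type of $L'$ at every $y_i'$ and the type of $L''$ at every $y_j''$.
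\end{lemma}

\begin{proof}
The Schubert cells at a point are the orbits of a group. Locally, therefore, the type depends only on the value of a submersion $\pi$ onto a normal slice to the given cell, and $\pi$ may be taken to depend smoothly on the point. Apply Lemma~\ref{trans} to $L''$ if $\rho>0$, and separately to $L'$ and $L''$ if $\rho=0$. It shows that all the maps $\pi$, together with $b$ and with $\rho$ or the parameters $\epsilon$ respectively, are part of a coordinate system.

In such coordinates take the vector field $\partial/\partial\rho$, respectively $\sum\partial/\partial\epsilon$, and patch these fields by a partition of unity. The resulting field preserves $b$ and all types, increases $\rho$ in the interior, and points strictly inward on the boundary. Since $\rho$ is proper, each backward trajectory reaches the boundary in a finite time, which depends continuously on the starting point.
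\end{proof}

For $r\ge0$ define the manifold
\[
Z=Z(\mu;\nu_1,\dots,\nu_r;\la)=\Bigl\{(L,x):\ 0<x_1<\dots<x_r,\ L\in R(\mu,\la)\cap\bigcap_i X_{\nu_i}(x_i)\Bigr\}\Big/\R_+ .
\]
For $r=0$ it is $M(\mu,\la)$. The points $0,x_1,\dots,x_r,\infty$ are \emph{marked}, and the zeros of $W$ elsewhere are \emph{free}. There are $d=|\la/\mu|-\sum|\nu_i|$ free zeros. Real M\"obius transformations give a cyclic symmetry
\begin{equation}\label{cyc}
Z(\mu;\nu_1,\dots,\nu_r;\la)\cong Z(\nu_1;\nu_2,\dots,\nu_r,\la^\vee;\mu^\vee).
\end{equation}

Let $U\subset Z$ be the open set where some free real zero has odd multiplicity, and let $K=Z\setminus U$. Let $Y\subset K$ be the set where no free zero is real. Homology is taken with coefficients in $\mathbb Z/2$, and we put
\[
h_k(Z)=H_k(Z,U)\cong H_c^{\dim Z-k}(K).
\]
If $d$ is odd, these groups vanish. We use the same notation for manifolds of broken families, counting free zeros on all pieces. On a product, $K$ is the product of the sets $K$, so the K\"unneth formula applies.

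For a closed submanifold $S$ of codimension $l$ in a manifold $F$, the exact sequence of cohomology with compact supports reads
\[
h_{k+1-l}(S)\to h_k(F\setminus S)\to h_k(F)\to h_{k-l}(S).
\]
Suppose that $F$ is stratified by manifolds $S_l$ of codimension $l$, with $h_0(S_l)=0$ for $l\ge1$. Then, whatever the open set $U$,
\begin{equation}\label{strata}
\begin{gathered}
h_k(S_0)\to h_k(F)\text{ is bijective for $k=0$ and surjective for $k=1$;}\\
\text{it is bijective for $k=1$ if }h_1(S_1)=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{two}
Let $M=M(\mu,\la)$ and $e=|\la/\mu|$. Let $U'\subset M$ be the set where at least two free real zeros have odd multiplicity. Then $H_0(M,U')=0$ for $e\ge2$, and $H_1(M,U')=0$ for $e\ge4$.
\end{lemma}

\begin{proof}
We first use Deodhar's recursion \cite{De}. Write $R(\mu,\la)=R(I,J)$, where $I\ne J$ are the sets of orders at $0$ and of degrees. Choose $j\ge0$ with $j\notin J$ and $j+1\in J$, and let $\sigma$ be the transposition $(j,j+1)$. A family with degrees $J$ is obtained in a unique way from one with degrees $\sigma J$ by a substitution $z^j\mapsto z^{j+1}+cz^j$, $z^{j+1}\mapsto z^j$, where $c\in\R$. Comparing orders at $0$, we find that $R(I,J)$ is
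\begin{itemize}
\item $R(\sigma I,\sigma J)$, if $j\notin I$ and $j+1\in I$;
\item $\R\times R(I,\sigma J)$, if $\sigma I=I$;
\item the union of a closed set $\R\times R(\sigma I,\sigma J)$ and its complement $\R^*\times R(I,\sigma J)$, otherwise.
\end{itemize}
As $\sigma I\ne\sigma J$, induction on $|\la|$ shows that the Borel--Moore homology of $R(\mu,\la)\cong M\times\R$ vanishes in degrees at most $e/2$. Hence
\begin{equation}\label{deo}
H_0(\wh M,\partial\wh M)=0\ \text{ for }e\ge2,\qquad H_1(\wh M,\partial\wh M)=0\ \text{ for }e\ge4 .
\end{equation}

Extend $U'$ to an open subset of $\wh M$ by counting zeros on all pieces. Adding the boundary does not change the homology of the pair. By \eqref{deo} and induction, each component of each stratum of $\wh M$ has a completely broken family in its closure. Near such a family all free zeros are real and simple. So for $e\ge2$ each of these components meets $U'$, which proves the first claim.

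Let $e\ge4$, and consider a facet $M(\mu,\ka)\times M(\ka,\la)$ with $e'$ and $e''$ boxes. If both numbers are odd, the facet lies in $U'$. Otherwise the complement of $U'$ is the product of the two complements, and the relative $H_1$ vanishes by the K\"unneth formula. Here we use the first claim if $e',e''\ge2$. If one of them is $1$, the other is even and at least $4$, and we use induction. By \eqref{strata}, $H_1(\partial\wh M,U'\cap\partial\wh M)=0$.

Every component of $U'\subset\wh M$ meets $\partial\wh M$. Indeed, it contains an unbroken family with two simple free real zeros of different absolute values. Lemma~\ref{isotopy}, with $y'=(0,\pm1)$ and $y''=(\pm1,\infty)$, drives their ratio to $0$ and keeps them simple.

A relative $1$-cycle of $(\wh M,U')$ may therefore be assumed to have its ends on $\partial\wh M$. By \eqref{deo} it is homologous to a relative cycle in $\partial\wh M$, and hence to zero.
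\end{proof}

Now let $r\ge2$. Put $\rho=x_{r-1}/x_r$, $L'=x_{r-1}^{-1}\cdot L$ and $L''=x_r^{-1}\cdot L$, and let $B$ be the space of the ratios of $x_1,\dots,x_{r-1}$. The conditions defining $Z$ cut out in $\wh G\times B$ a manifold with corners $\wh Z$, with interior $Z$. By Lemma~\ref{isotopy} it retracts onto $\partial\wh Z$. The stratum $S_l$ of codimension $l$ in $\partial\wh Z$ is the disjoint union of the products
\[
Z(\mu;\nu_1,\dots,\nu_{r-1};\ka_0)\times M(\ka_0,\ka_1)\times\dots\times M(\ka_{l-1},\ka_l)\times Z(\ka_l;\nu_r;\la).
\]
For even $e$ we have $U'=U$, so Lemma~\ref{two} gives $h_0(S_l)=0$ for $l\ge1$.

\begin{lemma}\label{degen}
The map $h_k(S_0)\to h_k(\wh Z)=h_k(Z)$ is bijective for $k=0$ and surjective for $k=1$. It is bijective for $k=1$ if $h_1(S_1)=0$.
\end{lemma}

\begin{proof}
Let $C$ be a compact subset of $U\cap(Z\cup S_0)$. Near each point of $C$, the Wronskian takes opposite signs on two small intervals in one arc between marked points. At $\rho=0$ these intervals lie on $L'$ or on $L''$.

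Choose a finite grid of distinct auxiliary points, depending smoothly on $(\rho,b)$, each of which is fixed on $L'$ or on $L''$ for small $\rho$. By compactness the grid can be taken so fine that, at every point of $C$, the Wronskian has opposite signs at two auxiliary points of one arc. Apply Lemma~\ref{isotopy} to the marked and the auxiliary points. The retraction preserves these signs, so it moves $C$ inside $U$.

Taking for $C$ the boundary of a relative cycle in $Z$, we see that $h_k(\partial\wh Z)\to h_k(\wh Z)$ is surjective. Next, suppose that a relative cycle in $S_0$ is trivial in $h_k(\wh Z)$. It then bounds in $Z\cup S_0$ modulo a chain in $U$. Taking for $C$ the support of this chain, we see that the cycle is trivial in $h_k(\partial\wh Z)$. Now apply \eqref{strata} to $\partial\wh Z$.
\end{proof}

\begin{proposition}\label{vanish}
If all $\nu_i$ are nonempty, then $h_0(Z)=0$ for $d\ge2$ and $h_1(Z)=0$ for $d\ge4$.
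\end{proposition}

\begin{proof}
We may assume that $d$ is even and, by Lemma~\ref{two}, that $r\ge1$. We go through the following steps first for $k=0$ and then for $k=1$. Write $\square$ for the one-box diagram.

\emph{Step 1: $Z=Z(\mu;\square;\la)$.} A family in $M(\mu,\la)\setminus U'$ has exactly one real zero of odd multiplicity off $\{0,\infty\}$. Let $K_+$ be the open and closed part of this set where that zero is positive. Since $\dim M=d$, Lemma~\ref{two} gives $H_c^{d-k}(K_+)=0$.

The set $K_+$ is the disjoint union of the sets $K\subset Z(\mu;\ka;\la)$ with $|\ka|$ odd. The one with $\ka=\square$ is open, and its complement $K'$ has dimension at most $d-2$. It suffices to show that $H_c^{d-k-1}(K')=0$. For $k=0$ this is clear. For $k=1$ the group is the sum of the $h_0(Z(\mu;\ka;\la))$ with $|\ka|=3$, which vanish by the case $k=0$.

\emph{Step 2: all $\nu_i=\square$.} Use induction on $r$. By the K\"unneth formula $h_k(S_0)=0$, because either one factor carries all free zeros or both have $h_0=0$. Lemma~\ref{degen} gives $h_k(Z)=0$.

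\emph{Step 3: $Z=Z(\mu;\nu;\la)$ with $|\nu|\ge2$.} Apply \eqref{cyc} and then Lemma~\ref{degen} to the manifold $Z(\mu;\square,\dots,\square;\la)$ with $|\nu|$ boxes. The two end factors of its boundary strata have the form $Z(\square;\square,\dots,\square;\ka_0)$ and $Z(\mu;\ka_l;\la)$.

When $k=1$ we have $h_1(S_1)=0$. Indeed, either two factors have free zeros and hence $h_0=0$, or all $d$ free zeros lie on the middle factor and Lemma~\ref{two} applies. So for either $k$ the map of Lemma~\ref{degen} is bijective, and $h_k(S_0)=0$ by Step 2. The part of $S_0$ with $\ka_0=\nu$ is the product of $Z$ with a nonempty manifold without free zeros. Hence $h_k(Z)=0$.

\emph{Step 4.} The general case follows from Steps 1 and 3 by the induction of Step 2.
\end{proof}

We turn to $d=2$. The following computation for two boxes is also basic in \cite{Pu,LP}. Let $|\ka/\mu|=2$, and omit the factor $z^{|\mu|}$ of $W$.

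If the boxes are adjacent, $W$ identifies $R(\mu,\ka)$ with the monic quadratics having nonzero constant term. So $K\subset M(\mu,\ka)$ is one arc, which joins a positive double zero to a negative one.

If they are not adjacent, $L$ is spanned by monomials and by two binomials $z^j(z-u)$ and $z^{j+\delta}(z-v)$, where $\delta\ge2$. After rescaling $u$ and $v$ by positive constants, the Vandermonde formula gives
\[
W=z^2-(u+v)z+\frac{\delta^2}{\delta^2-1}\,uv .
\]
Now $K$ consists of two arcs, one for each sign of $u+v$, and each joins the two tableaux of shape $\ka/\mu$.

In both cases the ends of an arc differ exactly by the move (P). Moreover, each component of $\{W(0)>0\}\subset M(\mu,\ka)$ is an interval containing one such arc.

Next let $Z=Z(\mu;\nu;\la)$ with $|\nu|\in\{1,2\}$ and $d=2$, normalized by $x_1=1$. Then $K$ is a surface with interior $Y$. Its boundary components, the \emph{sides}, consist of families with a free double real zero. A side where this zero is positive is the cell of a marked tableau. A side where it is negative joins two cells related by (S).

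A family can leave every compact subset of $K$ only if its free zeros tend to a marked point. The limit $L_0$ then has all its zeros at marked points, and its type at the point in question has grown from $\alpha$ to some $\ka$ with $|\ka/\alpha|=2$. Move this point to $0$ by \eqref{cyc} and use the coordinates at the broken families $M(\alpha,\ka)\times\{L_0\}$. They show that $K$ is completed at $L_0$ by the one or two arcs of $M(\alpha,\ka)$ found above. We call these arcs \emph{corners}. Adding them gives a compact surface $\wh K$, bounded by alternating sides and corners.

\begin{lemma}\label{corners}
The marked tableaux at the two ends of a corner are equal or differ by {\rm(P)} or {\rm(D)}. Conversely, two marked tableaux with two positive blocks that differ by {\rm(D)} are joined by a sequence of corners.
\end{lemma}

\begin{proof}
Corners at $0$ and $\infty$ give (P). By Proposition~\ref{known}(d), the sides arriving at a limit $L_0$ over the point $1$ carry tableaux from a single dual equivalence class, of rectification shape $\ka$.

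Let $|\nu|=1$. If $\ka$ is a row or a column, the class has one element and the boxes of $\ka/\nu$ are adjacent. The corner carries the pair past the single. If $\ka=(2,1)$, there is a corner on each side of the point $1$, and it joins the two elements of the class. These are exactly the moves (D) on three entries.

Let $|\nu|=2$, so that both blocks are pairs. If $\ka=(2,2)$, both pairs rectify to rows in one element of the class and to columns in the other. The two ends of the corner have a pair of type $\nu$, so they are equal. For the other shapes $\ka$ every corner is a move (D).

For the converse, only $\ka=(3,1)$ and its transpose remain. Take $\ka=(3,1)$ and $\nu=(2)$. One corner joins the two elements of the class whose first pair rectifies to a row. The other joins the two whose second pair does. Together they connect all three elements. The transposed case is the same.
\end{proof}

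\begin{lemma}\label{discs}
For $|\nu|\in\{1,2\}$ and $d=2$, every component of $\wh K$ is a disc.
\end{lemma}

\begin{proof}
Each component has a side, since $h_0(Z)=0$. So it suffices to show that every Jordan curve in $Y$ bounds a disc in $Y$.

\emph{The case $\nu=\square$.} Here $Y$ is an open subset of the surface $M(\mu,\la)$. The variety $R(\mu,\la)$ is the product of the varieties corresponding to the edge-connected components of $\la/\mu$. With at most three boxes, each factor is an affine space minus a hyperplane. So the components of $M(\mu,\la)$ are planes, and our curve bounds a disc $D$ in one of them.

By Proposition~\ref{known}(a), no component of the set $U'$ of families with three simple free real zeros lies in a compact set. Hence $D$ misses $U'$. Families with a multiple free real zero lie in the closure of $U'$, so $D$ misses them too. Thus $D\subset Y$.

\emph{The corners of these discs.} Number the three boxes $1,2,3$ from southwest to northeast, and write a tableau as the word listing the boxes in the order in which they are filled. The dual equivalence classes are $\{123\}$, $\{321\}$, $\{213,231\}$ and $\{132,312\}$, as far as these words occur. Denote a corner at $0$ by $[ab]^\pm c$ and a corner at $\infty$ by $a[bc]^\pm$. The brackets enclose the unordered boxes of the pair, and the sign is omitted if they are adjacent.

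Following the boundary by (S) and Lemma~\ref{corners} gives the list below, where each set consists of the corners at $0$ and $\infty$ of one disc. The remaining shapes are obtained by exchanging $1$ and $3$ or by reversing all words.
\begin{itemize}
\item No adjacent boxes: $\{[12]^+3,\,[23]^+1,\,1[23]^+,\,3[12]^+\}$, $\{[13]^+2\}$, $\{2[13]^+\}$, and the three sets $\{[ab]^-c,\,c[ab]^-\}$.
\item Only $1,2$ adjacent, with $1$ filled before $2$: $\{[12]3,\,1[23]^+,\,3[12]\}$, $\{[13]^+2\}$, $\{[13]^-2,\,1[23]^-\}$.
\item A row: $\{[12]3,\,1[23]\}$.
\item A hook with $2$ filled first: $\{[12]3,\,[23]1,\,2[13]^-\}$, $\{2[13]^+\}$.
\end{itemize}
We only need the following consequence.

$(*)$ \emph{If a disc has two corners at $0$, or two corners at $\infty$, then their singles occupy the two extreme boxes $1$ and $3$.}

\emph{An auxiliary manifold.} Let $|\la/\mu|=4$ and $Z^*=Z(\mu;\square,\square;\la)$. Call a component \emph{even} if every arc between marked points contains an even number of free zeros. We claim that even components are simply connected.

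It is enough to prove this for the surface $\partial\wh Z^*$. It is covered by the closures of the products $Z(\mu;\square;\ka)\times Z(\ka;\square;\la)$ with $|\ka/\mu|=1,2,3$. For $|\ka/\mu|=2$ each factor has one free zero. The closure of an even component is then a quadrant $[0,1)^2$, attached to the rest along its boundary line, and we collapse it onto this line.

For $|\ka/\mu|=1$ or $3$, an even component is one of the discs just described, with a triangle attached along each side. The triangle parametrizes two real zeros in one arc. So the closure of the component is contractible.

Components of these two kinds meet along disjoint intervals, one for each symbol $a[bc]^\pm f$. Here $a$ is the first box filled and $f$ is the last. The even part of the surface is therefore homotopy equivalent to a graph, in which the edge $a[bc]^\pm f$ joins the disc with corner $a[bc]^\pm$ to the disc with corner $[bc]^\pm f$.

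Number the four boxes $1,\dots,4$ by diagonals from southwest to northeast, breaking a tie arbitrarily, and suppose that the graph has a cycle. By $(*)$, on each edge of the cycle neither $a$ nor $f$ lies between $b$ and $c$. Hence
\[
(a,f)\in\{(1,2),(2,1),(1,4),(4,1),(3,4),(4,3)\}.
\]
Again by $(*)$, the neighbouring edges of the cycle have the form $(a',f)$ and $(a,f')$ with $a'\ne a$ and $f'\ne f$. In the list this is possible only for $(1,4)$ and $(4,1)$. So all edges of the cycle are of these two kinds, but no two such edges can be neighbours. The graph is a forest, and the claim follows.

\emph{The case $|\nu|=2$.} Apply \eqref{cyc} to $Z^*$ before forming the boundary, as in Step 3 above. This gives another surface $F$ homotopy equivalent to $Z^*$. Its stratum $S_0$ contains $Z$ as an open and closed subset, and $Y$ lies in even components. So our curve bounds a disc $D\subset F$.

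No component of $U\subset F$ lies in a compact set. Indeed, it meets $S_0$, and there Proposition~\ref{known}(a) lets us move a free zero towards one of the four marked points. Hence $D$ misses $U$. Each component of $S_l$, $l\ge1$, meets $U$ and is disjoint from the curve, so $D$ misses it as well. Thus $D\subset K$. Since the sides lie in the closure of $U$, we get $D\subset Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $s$. For $0\le j\le s$, let $\Sigma_j$ be the set of families whose real zeros are $N-2s$ simple ones and $s-j$ double ones. By the second consequence of Lemma~\ref{trans}, $\Sigma=\bigcup\Sigma_j$ is a manifold with corners. Its interior $\Sigma_s$ is the set of generic families with $N-2s$ real zeros, so $\Sigma$ and $\Sigma_s$ have the same components.

To a marked tableau with $s$ pairs we assign the component of $\Sigma$ that contains its cell. By Proposition~\ref{known}, the components of $\Sigma_0$ correspond to these tableaux modulo (E) and (S). To treat a pair here, split it into two nearby simple zeros, and note that $t_1$ and $t_{N-1}$ act trivially on the shape $\Pi$.

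\emph{The moves preserve the component.} Only (P) and (D) remain. The broken families in $\wh M(\varnothing,\Pi)$ with $N-2s$ simple real zeros and no real zeros of multiplicity above two form a manifold with corners. Its interior lies in $\Sigma_s/\R_+$, so it suffices to join the two cells in this manifold. Break the families so that the blocks involved in the move form one piece, and keep the other pieces fixed. The move (P) is realized by an arc in a two-box piece. The move (D) is realized by paths running alongside the corners of Lemma~\ref{corners}; for negative blocks apply $z\mapsto-z$.

\emph{A reduction.} Let $j\ge1$, and take a path in $\Sigma_j$ whose ends may lie in $\Sigma_{j-1}$. A continuous family of elements of the connected group $PSL_2(\R)$ makes all its real zeros positive. It becomes a path in the subset $K$ of some $Z=Z(\varnothing;\nu_1,\dots,\nu_r;\Pi)$, with $|\nu_i|\in\{1,2\}$ and $d=2j$.

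Call a component of the set with exactly one free real zero, a double one, a \emph{face} of $K$. A face is a smooth hypersurface consisting of families from $\Sigma_{j-1}$, with $Y$ on one side and $U$ on the other. The points with exactly two free real zeros, both double, have codimension two, and locally two faces meet at each of them. The rest of $K\setminus Y$ has codimension at least three.

\emph{Surjectivity.} By Proposition~\ref{vanish}, any point of $Y$ can be joined to $U$ in $Z$. A generic such path first leaves $Y$ through a face. So every component of $\Sigma_j$ has a point of $\Sigma_{j-1}$ in its closure. By induction, every component of $\Sigma$ meets $\Sigma_0$.

\emph{Injectivity.} Let $\chi$ be a $\mathbb Z/2$-valued function on marked tableaux that is invariant under all four moves. It defines a locally constant function on $\Sigma_0$. It suffices to extend $\chi$ to a locally constant function on $\Sigma$.

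Suppose that it has been extended to $\Sigma_0\cup\dots\cup\Sigma_{j-1}$. Since $\Sigma$ is a manifold with corners, $\chi$ extends over $\Sigma_j$ provided that it takes equal values at the two ends of every path through $\Sigma_j$ with ends in $\Sigma_{j-1}$.

Place such a path in $Z$ as above, and prolong it slightly into $U$ at both ends. It defines a class in $h_1(Z)$. Let $\gamma_\chi$ be the closure of the union of the faces on which $\chi=1$. Two faces meeting in codimension two have the same value of $\chi$, so $\gamma_\chi$ is a Borel--Moore cycle modulo $2$. It is disjoint from $U$, so intersection with it is a linear form on $h_1(Z)$. The value of this form on our class is the sum of the two values of $\chi$. It remains to show that the form is zero. For $j\ge2$ this follows from Proposition~\ref{vanish}.

For $j=1$ we prove it for every $Z(\mu;\nu_1,\dots,\nu_r;\la)$ with $|\nu_i|\in\{1,2\}$ and $d=2$, and for every function $\chi$ on marked tableaux of shape $\la/\mu$ that is invariant under (S), (P) and (D). We use induction on $r$.

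Let $r\le1$. By the two-box computation and Lemmas~\ref{corners} and~\ref{discs}, $\chi$ is constant on the boundary of each component of $K$. So $\gamma_\chi$ bounds a union of components of $K$, and the form is zero.

Let $r\ge2$. By Lemma~\ref{degen} it suffices to consider classes from $S_0$. By the K\"unneth formula, these are generated by cycles in a factor carrying both free zeros, the point of the other factor being fixed. The faces extend transversally to $S_0$. In the factor in question, $\gamma_\chi$ cuts out $\gamma_{\chi'}$, where $\chi'$ is obtained from $\chi$ by fixing the tableau of the other factor. The function $\chi'$ is again invariant, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Take a point of $\Sigma_0$ in the closure of the component. By Proposition~\ref{known}(a), move it in $\Sigma_0$ until its simple zeros have the prescribed positions. Then turn each double zero into a conjugate pair while keeping the simple zeros fixed. The local coordinates given by Lemma~\ref{trans} allow this.
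\end{proof}

\section{Real pencils and plane trees}

For pencils it is convenient to start from the gardens of \cite{BS}. Let $g=P/Q$ have degree $n$, and suppose that its only critical points with real values are real and simple. In the upper half-plane, the garden $g^{-1}(\RP)$ consists of $k$ disjoint chords joining the real critical points, and of some ovals. Colour each face black or white according to the half-plane onto which it is mapped, and weight it by the degree of $g$ on it. The total weights of the two colours are $p$ and $q$.

By \cite[Theorem 1]{BS}, the components of $\wt G_{2,n+1}$ correspond to weighted gardens up to isotopy and Morse perestroikas. A perestroika reconnects two chords or ovals on the boundary of one face, and occurs when a nonreal critical value crosses $\RP$.

If $k\ge1$, the ovals can be merged into chords one after another. The faces and chords of a garden without ovals are the vertices and edges of a weighted tree, and every weighted tree occurs. A perestroika of two chords is then a \emph{flip}. It takes a vertex $v$ of weight at least $2$ with two edges $vv_1$ and $vv_2$. It splits $v$ into two vertices, whose weights are arbitrary positive integers with the old sum, and it merges $v_1$ with $v_2$, adding their weights.

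\begin{proof}[Proof of Theorem~\ref{t2}]
Part (a) is \cite[Corollary 1]{BS}. For $k=1$ every tree is rigid and is determined by $\{p,q\}$. Let $k\ge2$.

A rigid garden admits no perestroika, in either direction. Indeed, the face containing the critical point has weight at least $2$, so it is a leaf. The perestroika would bring together two points of its only chord that have the same image under $g$. But this chord also bounds a face of weight $1$, on whose boundary $g$ is injective. So each rigid tree is a class by itself.

A flexible tree has $2\le k\le n-2$ and $p,q\ge2$, and flips preserve flexibility. Fix such $k,p,q$, and number the $2k$ alternately coloured arcs of $\RP$. We show by induction on $k$ that flexible gardens with these data exist and are all connected by flips.

For $k=2$, every garden with a black middle face flips to every garden with a white one. Let $k\ge3$. Then $n\ge5$, and we may assume that the black weight $p$ is at least $3$. For a black arc $i$, let $\mathcal A_i$ be the set of gardens in which this arc bounds a leaf of weight $1$ whose removal leaves a flexible tree. Flips of the smaller tree lift to the larger one. So by induction each $\mathcal A_i$ is connected by flips.

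The sets $\mathcal A_i$ and $\mathcal A_{i+2}$ intersect. Since $2\le k-1\le(p-2)+(q-1)$, there is a tree with $k-1$ vertices, colour weights $p-2$ and $q$, and a white vertex of weight at least $2$. Attach two black leaves of weight $1$ side by side to this vertex, and number the arcs suitably.

Finally, every flexible garden can be flipped into some $\mathcal A_i$. After at most one flip it has a black vertex $v$ with weight and degree at least $2$. Flip two consecutive edges at $v$ so as to split off a leaf of weight $1$. If $v$ has a neighbour that is not a leaf, use the edge to it. The merged white vertex then has weight and degree at least $2$ even after the new leaf is removed. Otherwise the tree is a star, and the rest of $v$ has weight $p-1\ge2$ and degree $k-1\ge2$. This proves the classification.

It remains to count rigid trees by total weight. A branch hanging from an edge is either a leaf of any weight, or a vertex of weight $1$ carrying a nonempty sequence of branches. The generating function of branches therefore satisfies
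\[
\tau=\frac{x}{1-x}+\frac{x\tau}{1-\tau},
\]
which gives the stated expression. Nonempty cyclic sequences of branches are counted by $C=\sum_j\frac{\phi(j)}j\log\frac1{1-\tau(x^j)}$. Trees with a distinguished vertex, edge or directed edge are counted respectively by
\[
\frac{x\tau}{1-x}+x(C-\tau),\qquad\frac{\tau(x)^2+\tau(x^2)}2,\qquad\tau^2 .
\]
By Otter's identity \cite{Ot}, unrooted trees are counted by the sum of the first two series minus the third. This is $A$.

The coefficient $[x^n]A$ lies between $[x^n]\tau^2/(2n)$ and $[x^n]\tau^2$. The series $\tau^2$ has a unique singularity of least modulus, a square-root branch point at the smaller solution of $x(1-x)=3-2\sqrt2$. This gives the growth rate.
\end{proof}

For $n=6$, consider a trivalent vertex of weight $1$ carrying a leaf of weight $1$, a leaf of weight $2$, and a path of two vertices of weight $1$. The two cyclic orders of the branches give different rigid trees, and hence different components, which are exchanged by $z\mapsto-z$. This is the only pair of distinct mirror images for $n\le6$. Identifying them turns $c_6=29$ into the value $28$ of \cite{BS}.

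\section{Final remarks}

Problem 3 of \cite{BS} asks, among other things, whether the components of $\wt G_{2,n+1}$ are contractible.

\begin{proposition}
A component of $\wt G_{2,n+1}$ is contractible if and only if $k=0$.
\end{proposition}

\begin{proof}
If $k>0$, the sum of the real zeros of $W$ in the circle group $\RP$ has degree $2k$ along an orbit of the rotation group. So the component is not simply connected.

Let $k=0$. The polynomials $P+iQ$ with $W(P,Q)>0$, taken up to a complex factor, form a bundle over the set of such pencils. Its fibre $GL_2^+(\R)/\C^*$ is contractible. Map the upper half-plane to the unit disc. Let $a_1,\dots,a_p$ be the zeros of $P+iQ$ in the disc, and let $b_1,\dots,b_q$ be the reflections of the other zeros. The condition $W>0$ says that $\arg\frac{P+iQ}{P-iQ}$ has positive derivative, that is,
\[
\sum_i\frac{1-|a_i|^2}{|\zeta-a_i|^2}-\sum_j\frac{1-|b_j|^2}{|\zeta-b_j|^2}>0\qquad\text{for }|\zeta|=1 .
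\]
Multiplying all $a_i$ and $b_j$ by $t\in[0,1)$ convolves the left side with a Poisson kernel, and so preserves the inequality. For each $p>q$ this contracts the set of solutions to a point.
\end{proof}

Theorem~\ref{t1} reduces the count of components in any Grassmannian to a finite combinatorial computation. It does not give a closed formula when $m$ and $n+1-m$ both exceed $2$.

\begin{problem}
Find normal forms for marked tableaux of rectangular shape, and an analogue of Theorem~\ref{t2} for $m\ge3$.
\end{problem}

\begin{problem}
Determine the homotopy types of the components in Theorem~\ref{t2}(c).
\end{problem}

\end{document}
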